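\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\charge}{\mathsf{charge}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Counting Models Through An Unknown Backdoor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong backdoor of a CNF formula to treewidth $\eta$ is a set of variables whose every assignment leaves a formula of incidence treewidth at most $\eta$.
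We show that, for every fixed $\eta$, the satisfying assignments of a formula that has such a backdoor of size $k$ can be counted deterministically in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.
The backdoor is not part of the input and the clauses may have any length.

This improves the (at least) double-exponential dependence on $k$ in [Gaspers, Szeider; FOCS '13] and removes the bound on the clause length required by [Fomin, Lokshtanov, Misra, Ramanujan, Saurabh; SODA '15].
We also settle the complexity of finding a smallest backdoor, left open by Gaspers and Szeider: the problem is fixed-parameter tractable for $\eta=1$ and W[1]-hard for every $\eta\ge2$.
Both algorithms are built on the modulator hitting families of [W\l{}odarczyk; SODA '25].
\end{abstract}

\section{Introduction}

Let $\mathcal{C}$ be a class of CNF formulas on which satisfiability is decidable in polynomial time.
A set $B$ of variables of a formula $\phi$ is a {\em strong backdoor} to $\mathcal{C}$ if every assignment to $B$ reduces $\phi$ to a member of $\mathcal{C}$.
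Williams, Gomes, and Selman~\cite{WGS} introduced backdoors to explain why many large instances are easy in practice.
A known backdoor of size $k$ lets us solve $\phi$ with $2^k$ calls to the algorithm for $\mathcal{C}$.
The difficulty is that we are not told where the backdoor is, and trying all candidates takes time $n^{\Omega(k)}$.
Each class $\mathcal{C}$ thus raises two questions.
Is finding a smallest backdoor fixed-parameter tractable (FPT)?
Can we solve $\phi$ in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ knowing only that the backdoor exists?

For Horn and 2-CNF formulas both answers are positive, because membership in the class is checked one clause at a time~\cite{NRS}.
Much less is known about classes defined by a global condition; see the survey~\cite{GSsurvey}.

\paragraph{Backdoors to small treewidth.}
The {\em incidence graph} $\inc(\phi)$ joins each clause to the variables occurring in it.
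We write $n$ for its number of vertices.
When $\inc(\phi)$ has bounded treewidth, even the number $\#\phi$ of satisfying assignments can be computed in polynomial time~\cite{SS}.
We call a strong backdoor to the formulas of incidence treewidth at most $\eta$ an {\em $\eta$-backdoor}.

An assignment removes not only the assigned variables but also the clauses it satisfies, and different assignments remove different clauses.
Therefore a formula with an $\eta$-backdoor of size one may have arbitrarily large treewidth.
Gaspers and Szeider gave FPT algorithms that either find an $\eta$-backdoor of size at most $2^k$ or rule out one of size $k$, first for $\eta=1$~\cite{GS12} and then for all $\eta$~\cite{GS13}.
This makes counting FPT, with a bound on the running time that is at least double-exponential in~$k$.
These works leave open whether a smallest $\eta$-backdoor can be found in FPT time, already for $\eta=1$.
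Dreier, Ordyniak, and Szeider~\cite{DOS} later extended fixed-parameter tractability to the more general parameter of backdoor depth, again with a multiply exponential dependence.

\paragraph{Short clauses.}
Fomin, Lokshtanov, Misra, Ramanujan, and Saurabh~\cite{FLMRS} showed that one can decide satisfiability without first computing a backdoor.
Their algorithm runs in time $2^{\Oh(k)}\cdot n$, provided that the length of the clauses is bounded by a constant.
It adapts the approach to treewidth reduction from~\cite{FLMS}: once all large protrusions have been replaced, a random clause is likely to contain a backdoor variable, and a short clause offers few variables to choose from.
Lokshtanov, Panolan, and Ramanujan~\cite{LPR} studied the related weak backdoors under the milder assumption that the incidence graph comes from a nowhere dense class.

One cannot simply split the long clauses, since a literal that used to remove a clause would then remove only one of its fragments.
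As far as we know, no single-exponential algorithm was available for arbitrary CNF formulas.

\paragraph{Modulator hitting families.}
Our starting point is a tool designed for a different purpose.
In order to approximate {\sc Weighted Treewidth-$\eta$ Deletion}, W\l{}odarczyk~\cite{Wlo} constructed, in every graph of treewidth above $\eta$, a family of protrusions such that any vertex set whose removal reduces the treewidth to $\eta$ meets a constant fraction of the family.
The graph is not modified, which in~\cite{Wlo} serves to preserve the weights.
For us it means that we can apply the construction to many subformulas of one formula and add up the evidence.

\subsection{Our results}

We first prove a counterpart of that result for backdoors.
A set of clauses is {\em falsifiable} if some assignment makes all of them false, that is, if no variable occurs in them with both signs.
An ordering of the variables is an {\em $(\eta,k,\alpha)$-backdoor hitting order} if for every $\eta$-backdoor $B$ of size at most $k$ there is $j\ge1$ such that at least $j/\alpha$ of the first $j$ variables belong to $B$.

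\begin{theorem}\label{thm:order}
For every $\eta\ge1$ there are integers $r=\Oh(\eta)$ and $\alpha=2^{\Oh(\eta)}$ and a deterministic algorithm that, given a CNF formula $\phi$ and $k\ge1$, runs in time $2^{\Oh(\alpha k)}\cdot n^{\Oh(\eta)}$ and does one of the following.
\begin{enumerate}[(i)]
\item It correctly reports that $\phi$ has no $\eta$-backdoor of size at most $k$.
\item It returns a set $Z$ of clauses with at most $2^{\alpha k}$ falsifiable subsets and a set $D$ of at most $\alpha k$ vertices, such that $\inc(\phi)-(Z\cup D)$ has treewidth at most $r$.
\item It returns an $(\eta,k,\alpha)$-backdoor hitting order.
\end{enumerate}
\end{theorem}

In case (ii) the formula can be evaluated by inclusion--exclusion, and in case (iii) we can branch on a prefix of the order.
This gives our main result.

\begin{theorem}\label{thm:count}
For every $\eta\ge1$ there is a deterministic algorithm that, given a CNF formula $\phi$ and $k\ge0$, runs in time $2^{\Oh_\eta(k)}\cdot n^{\Oh(\eta)}$ and either computes $\#\phi$ or correctly reports that $\phi$ has no $\eta$-backdoor of size at most $k$.
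\end{theorem}

By trying $k=0,1,2,\dots$ we get the same bound in terms of the smallest backdoor size.
The set of all variables is always a backdoor, so a dependence $2^{o(k)}$ would solve {\sc CNF-SAT} in time subexponential in the number of variables.
We note that the degree of our polynomial grows with $\eta$, which is not the case in~\cite{FLMRS,GS13}.

Our second result determines when the backdoor itself can be found.

\begin{theorem}\label{thm:detect}
Consider the problem of deciding whether a CNF formula has an $\eta$-backdoor of size at most $k$, parameterized by $k$.
For $\eta=1$ the problem is FPT, and a backdoor can be computed if it exists.
For every fixed $\eta\ge2$ the problem is W[1]-hard, even if all clauses have length at most five.
\end{theorem}

Hence, for $\eta\ge2$ and unless $\mathrm{FPT}=\mathrm{W[1]}$, Theorem~\ref{thm:count} cannot be obtained by first computing a smallest backdoor.

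\section{Techniques}

Let $G=\inc(\phi)$ and let $B$ be an unknown $\eta$-backdoor of size $k$.
We outline the proof of Theorem~\ref{thm:order}.

\paragraph{What a protrusion reveals.}
The closed neighborhood $N[B]$ is a treewidth-$\eta$ modulator, so it meets a constant fraction of any modulator hitting family.
There are three ways in which it can meet a protrusion.
The protrusion may have a variable of $B$ on its boundary, a variable of $B$ in its interior, or a clause of $N(B)$ on its boundary.
The first case points to a constant number of candidate variables.
In the second case we can put the protrusion aside, which eliminates a variable of $B$ and so happens at most $k$ times.
The third case is the obstacle, as the clause may be very long.

For example, take $2^k$ clauses, one for each pattern of signs on $B$, and add the same literals $y_1,\dots,y_m$ to each of them, where $m$ is huge.
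Every assignment to $B$ leaves a single clause.
Yet only a tiny fraction of the edges is incident to $B$, and every treewidth-$\eta$ modulator has about $2^k$ vertices or more.
Dynamic programming over such a modulator takes double-exponential time.

\paragraph{Falsifiable sets.}
In this example no two clauses can be false simultaneously.
Inclusion--exclusion over the clauses, as used by Iwama~\cite{Iwama}, then has few non-zero terms.
This suggests measuring a set $Z$ of clauses by the size of its largest falsifiable subset.
If this size is $\Oh(k)$, we show that $Z$ has only $2^{\Oh(k)}$ falsifiable subsets, so we can afford to remove all of $Z$.

A large falsifiable set $S$ is useful for a different reason.
All its clauses survive a common assignment to $B$, so their incidence graph is sparse outside $B$.
If $|S|$ is a large multiple of $k$ and a constant fraction of $S$ lies in $N(B)$, then $B$ accounts for a constant fraction of the occurrences of the variables that are frequent in $S$.

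\paragraph{Returning clauses to the formula.}
We therefore move boundary clauses of protrusions to a set $Z$, until either the rest of the formula has small treewidth or $Z$ contains a large falsifiable set $S$.
Suppose that a constant fraction of the moved clauses lies in $N(B)$.
This tells us nothing about $S$, which may be an exponentially small part of $Z$.
Our remedy is to {\bf put $S$ back into the formula and continue for polynomially many steps}.
Since $Z$ never holds more than $n$ clauses, almost every insertion into $Z$ is eventually undone.
Consequently, {\bf the returned sets have a constant fraction of clauses from $N(B)$ on average}.
Each of them votes for its frequent variables, and we sort the variables by their votes.

We replace the random sampling of~\cite{Wlo} with fractional counters and multiplicative weights~\cite{AHK}.
Turning a distribution that favors a solution into deterministic branching follows an idea from~\cite{FLMS}.

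\section{Preliminaries}

For a function $f$ and a set $W$ we write $f(W)=\sum_{w\in W}f(w)$.
Logarithms are binary.
The open and closed neighborhoods of a vertex set $W$ in a graph $G$ are $N_G(W)$ and $N_G[W]$.

\paragraph{Treewidth.}
We use the following standard facts~\cite{book}.
Treewidth does not increase under taking minors.
A graph $G$ with $\tw(G)\le\eta$ has at most $\eta|V(G)|$ edges.
It also has a supergraph on the same vertex set with a vertex ordering in which the later neighbors of each vertex form a clique of size at most $\eta$; this supergraph is $(\eta+1)$-colorable.
A tree decomposition of width at most $\eta$ can be found, if one exists, in time $|V(G)|^{\Oh(\eta)}$~\cite{ACP}.

\paragraph{Protrusions.}
A set $X$ is a {\em treewidth-$\eta$ modulator} of a graph $H$ if $\tw(H-X)\le\eta$.
The {\em boundary} $\partial_H(A)$ of $A\sub V(H)$ consists of the vertices of $A$ with a neighbor outside $A$.
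The remaining vertices of $A$ form its {\em interior}.
The set $A$ is an {\em $r$-protrusion} if $|\partial_H(A)|\le r$ and $\tw(H[A])\le r$.

\begin{theorem}[{\cite[Theorem 1.1]{Wlo}}]\label{thm:family}
For every $\eta\ge1$ there are integers $r=\Oh(\eta)$ and $c=2^{\Oh(\eta)}$ with the following property.
Given a graph $H$ with $\tw(H)>\eta$, one can compute in time $|V(H)|^{\Oh(\eta)}$ a non-empty family $\pcal$ of $r$-protrusions such that every treewidth-$\eta$ modulator of $H$ meets at least $|\pcal|/c$ members of $\pcal$.
\end{theorem}

We reserve the letters $r$ and $c$ for these constants, and we assume that $r\ge\eta$.

\paragraph{Formulas.}
A formula $\phi$ consists of a set $\var(\phi)$ of variables and an indexed family of clauses.
A clause is a possibly empty set of literals without a complementary pair.
For an assignment $\tau$ to $Y\sub\var(\phi)$, the formula $\phi[\tau]$ on the variables $\var(\phi)\sm Y$ is obtained by deleting the satisfied clauses and erasing the false literals from the others.
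Clauses keep their identity, so $\inc(\phi[\tau])$ is an induced subgraph of $\inc(\phi)$.
For a set $Z$ of clauses, $\phi-Z$ has the same variables as $\phi$ and the clauses outside $Z$.

\begin{theorem}[\cite{SS}]\label{thm:dp}
Given $\phi$ and a tree decomposition of $\inc(\phi)$ of width $w$, one can compute $\#\phi$ in time $2^{\Oh(w)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{definition}
A set $B\sub\var(\phi)$ is an {\em $\eta$-backdoor} of $\phi$ if $\tw(\inc(\phi[\tau]))\le\eta$ for every assignment $\tau$ to $B$.
\end{definition}

\begin{observation}\label{obs:basic}
Let $B$ be an $\eta$-backdoor of $\phi$ and let $G=\inc(\phi)$.
\begin{enumerate}[(a)]
\item The graph $G-N_G[B]$ has treewidth at most $\eta$.
\item If $S$ is a falsifiable set of clauses, then $G[S\cup(\var(\phi)\sm B)]$ has treewidth at most $\eta$.
\item If $\sigma$ is an assignment to $Y\sub\var(\phi)$, then $B\sm Y$ is an $\eta$-backdoor of $\phi[\sigma]$.
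\end{enumerate}
\end{observation}

Indeed, each of the graphs in question is an induced subgraph of $\inc(\phi[\tau])$ for some assignment $\tau$ to $B$.
In (b) we take for $\tau$ the restriction of an assignment falsifying $S$.

\section{Falsifiable sets}

We begin by showing that a constant fraction of the clauses in a formula of small treewidth can be falsified at once, regardless of their lengths.
Put $\beta=(\eta+1)\cdot2^{2\eta+1}$.

\begin{lemma}\label{lem:linear}
If a formula $\psi$ has $m$ clauses and $\tw(\inc(\psi))\le\eta$, then some assignment falsifies at least $m/\beta$ of them.
\end{lemma}
\begin{proof}
Take a supergraph of $\inc(\psi)$ and a vertex ordering in which the later neighbors of each vertex form a clique of size at most $\eta$.
There is a set $I$ of at least $m/(\eta+1)$ clauses that is independent in the supergraph.
Each variable $v$ occurs in at most one clause of $I$ that comes after $v$.
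If there is such a clause, call it the {\em owner} of $v$.

Activate each clause of $I$ independently with probability $\frac12$.
If a variable has an active owner, give it the value that falsifies its literal in the owner.
Set the other variables independently and uniformly at random.

Fix $C\in I$.
It owns all its variables that precede it.
At most $\eta$ of its variables come after it, and their owners are different from $C$.
With probability at least $2^{-\eta-1}$, the clause $C$ is active and all these owners are inactive.
Conditioned on this event, $C$ is falsified with probability at least $2^{-\eta}$.
So the expected number of falsified clauses is at least $|I|\cdot2^{-2\eta-1}\ge m/\beta$.
\end{proof}

The next two lemmas treat the two situations from the outline.

\begin{lemma}\label{lem:few}
Suppose that $\phi$ has an $\eta$-backdoor $B$ of size at most $k$.
Let $Z$ be a set of clauses whose falsifiable subsets all have size at most $s$.
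Then $Z$ has at most $2^{k+\beta s}$ falsifiable subsets.
\end{lemma}
\begin{proof}
For an assignment $\tau$ to $B$, let $Z_\tau$ be the set of clauses of $Z$ not satisfied by $\tau$.
Apply Lemma~\ref{lem:linear} to the corresponding clauses of $\phi[\tau]$.
The resulting assignment, together with $\tau$, falsifies at least $|Z_\tau|/\beta$ clauses of $Z$.
Hence $|Z_\tau|\le\beta s$.
Every falsifiable subset of $Z$ is contained in one of the at most $2^k$ sets $Z_\tau$.
\end{proof}

For a set $S$ of clauses and a variable $v$, let $h_S(v)$ be the number of clauses of $S$ in which $v$ occurs, provided that this number is at least $2\eta$.
Otherwise let $h_S(v)=0$.

\begin{lemma}\label{lem:frequent}
Let $B$ be an $\eta$-backdoor of $\phi$ of size at most $k$, let $G=\inc(\phi)$, and let $S$ be a falsifiable set of clauses.
Then
\[
h_S(B)\ge|S\cap N_G(B)|-2\eta k
\qquad\text{and}\qquad
h_S(\var(\phi)\sm B)\le2\eta|S|.
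\]
\end{lemma}
\begin{proof}
There are at least $|S\cap N_G(B)|$ edges between $S$ and $B$, and at most $2\eta k$ of them are incident to variables with $h_S(v)=0$.
This gives the first inequality.

Let $Y$ be the set of variables $v\notin B$ with $h_S(v)>0$.
The graph $G[S\cup Y]$ has exactly $h_S(Y)\ge2\eta|Y|$ edges, and its treewidth is at most $\eta$ by Observation~\ref{obs:basic}(b).
Thus $h_S(Y)\le\eta(|S|+|Y|)\le\eta|S|+h_S(Y)/2$, which gives the second inequality.
\end{proof}

\section{Constructing a backdoor hitting order}

We now prove Theorem~\ref{thm:order}.
Fix $\phi$ and $k\ge1$, and let $G=\inc(\phi)$.
For a set $W$ of clauses, let $G_W$ be the subgraph of $G$ induced by the clauses outside $W$ and all variables occurring in them.

Suppose that $H=G_W$ has treewidth greater than $\eta$, and let $\pcal$ be the family computed for $H$ by Theorem~\ref{thm:family}.
For $u\in V(G)$, let $a(u)$ be the fraction of the members of $\pcal$ that have $u$ in their interior, and let $b(u)$ be the fraction that have $u$ on their boundary.
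Both values are zero for $u\notin V(H)$.

\begin{lemma}\label{lem:hit}
We have $b(V(G))\le r$.
Moreover, every $\eta$-backdoor $B$ of $\phi$ satisfies
\[a(B)+b(B)+b(N_G(B))\ge1/c.\]
\end{lemma}
\begin{proof}
The first claim holds because each boundary has at most $r$ vertices.
By Observation~\ref{obs:basic}(a), the set $N_G[B]\cap V(H)$ is a treewidth-$\eta$ modulator of $H$, so it meets at least $|\pcal|/c$ members of $\pcal$.
Let $A$ be one of them.
If $A$ contains no variable of $B$, then it contains a clause $C$ adjacent to some $v\in B$.
All variables of $C$ belong to $H$ and $v\notin A$, so $C\in\partial_H(A)$.
In every case $A$ contributes at least $1/|\pcal|$ to the left-hand side.
\end{proof}

\paragraph{The procedure.}
Set
\[s=24c\eta rk,\qquad T=20cksn,\qquad L=2^{k+\beta s}.\]
We maintain a set $Z$ of clauses, initially empty.
Each clause $C$ has a counter $\charge(C)$ and each variable $v$ has a counter $\vote(v)$, all initially zero.
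Each variable also has a weight $p(v)$, initially one.

The procedure makes at most $T$ {\em steps}, which are grouped into {\em phases}.
At the beginning of every phase we set $R=D=\emptyset$ and $x(v)=0$ for every variable $v$.
A step consists of the following instructions.
\begin{enumerate}
\item Let $H=G_{Z\cup R}$. If $\tw(H)\le\eta$, return $(Z,D)$ and stop.
\item Compute $\pcal$, $a$, and $b$ for $H$.
For each variable $v$, add $b(v)$ to $\vote(v)$ and add $a(v)$ to $x(v)$.
For each clause $C$, add $b(C)$ to $\charge(C)$.
\item Choose $A\in\pcal$ maximizing the total weight of the variables in its interior.
Add all clauses of $A$ to $R$, and add $\partial_H(A)$ to $D$.
\item Process the clauses $C$ with $\charge(C)\ge1$ one at a time, as follows.
\begin{enumerate}
\item Decrease $\charge(C)$ by one and insert $C$ into $Z$.
\item List the falsifiable subsets of $Z$. As soon as there are more than $L$, reject and stop.
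\item If there is a falsifiable subset of size $s$, choose one such set $S$ and {\em release} it: remove $S$ from $Z$ and add $h_S(v)$ to $\vote(v)$ for every variable $v$.
\end{enumerate}
\item End the phase if a set was released in this step, if the phase has had $s$ steps, or if this is step number $T$.
When a phase ends, multiply each weight $p(v)$ by $1+x(v)/s$.
\end{enumerate}
If all $T$ steps are completed, return the variables in non-increasing order of $\vote$.

Since $b(C)\le1$, all charges are below one between steps.
So a clause processed in instruction 4 belongs to the current graph $H$, and it is not yet in $Z$.
We first verify the two early exits.

\begin{lemma}\label{lem:exits}
If the procedure rejects, then $\phi$ has no $\eta$-backdoor of size at most $k$.
If it returns $(Z,D)$, then $Z$ has at most $L$ falsifiable subsets, $|D|\le rs$, and $\tw(G-(Z\cup D))\le r$.
\end{lemma}
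\begin{proof}
Before each insertion, $Z$ has no falsifiable subset of size $s$.
This follows by induction: any such subset created by an insertion contains the new clause, so releasing one of them leaves a subset of the previous $Z$.
Consequently, all falsifiable sets in instruction 4(b) have size at most $s$, and the first claim follows from Lemma~\ref{lem:few}.

Suppose that $(Z,D)$ is returned.
The set $Z$ is empty or contained in a set that passed the test in 4(b), so it has at most $L$ falsifiable subsets.
Let $H_1,\dots,H_{j+1}$ be the graphs considered in the last phase, and let $A_1,\dots,A_j$ be the chosen protrusions.
As $j<s$, we have $|D|\le rs$.
No set has been released in this phase, so each earlier value of $Z$ in the phase is contained in the returned one.

We show that $\tw(H_i-(Z\cup D))\le r$ for $i=j+1,j,\dots,1$.
For $i=j+1$ this holds because $\eta\le r$.
For $i\le j$ we have $\partial_{H_i}(A_i)\sub D$, so the graph $H_i-(Z\cup D)$ has no edges between its part inside $A_i$ and its part outside $A_i$.
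The first part has treewidth at most $r$.
All clauses of the second part belong to $H_{i+1}$, so apart from isolated variables this part is a subgraph of $H_{i+1}-(Z\cup D)$.
This completes the induction.
Finally, $R$ was empty when the phase began, so $G-(Z\cup D)$ differs from $H_1-(Z\cup D)$ only by isolated variables.
\end{proof}

From now on we assume that all $T$ steps are completed, and we write $a_t,b_t$ for the functions computed in step $t$.
The total charge handed out is at most $rT$, which bounds the number of insertions into $Z$.
Each release removes $s$ clauses.
Hence the number $\rho$ of releases and the number $\Phi$ of phases satisfy
\begin{equation}\label{eq:phases}
\rho\le\frac{rT}{s},\qquad \Phi\le1+\frac Ts+\rho\le1+\frac{2rT}{s}.
\end{equation}
The role of the weights is to ensure that no variable is often in the interior of a protrusion.

\begin{lemma}\label{lem:interior}
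Every variable $v$ satisfies $\sum_{t=1}^Ta_t(v)\le s\log n+2\Phi$.
\end{lemma}
\begin{proof}
Consider a single phase, during which the weights are fixed.
In each step, $\sum_vp(v)a(v)$ is the average weight of the interior variables of a member of $\pcal$.
So it is at most the weight of the interior variables of the chosen set $A$.
All neighbors of these variables in $H$ are added to $R$, and $Z$ only grows until the last step of the phase.
Hence these variables do not reappear in $H$ during this phase.
It follows that $\sum_vp(v)x(v)\le\sum_vp(v)$ when the phase ends, so the update multiplies the total weight by at most $1+1/s$.
The final total weight is therefore at most $n(1+1/s)^\Phi\le n\cdot2^{2\Phi/s}$.

On the other hand, $0\le x(v)\le s$ in each phase, and $1+z\ge2^z$ for $z\in[0,1]$.
So the final weight of $v$ is at least $2^{\sum_ta_t(v)/s}$.
Comparing the two bounds proves the lemma.
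\end{proof}

We can now show that every small backdoor receives a constant fraction of the votes.

\begin{lemma}\label{lem:votes}
Let $B$ be an $\eta$-backdoor of size at most $k$.
After $T$ steps we have $\vote(B)\ge T/(2c)$ and $\vote(\var(\phi)\sm B)\le3\eta rT$.
\end{lemma}
\begin{proof}
The variables outside $B$ receive at most $r$ votes in each execution of instruction 2.
By Lemma~\ref{lem:frequent}, they receive at most $2\eta s$ votes from each release.
In view of~\eqref{eq:phases}, their total is at most $rT+2\eta rT\le3\eta rT$.

A clause $C$ is inserted into $Z$ more than $\sum_tb_t(C)-1$ times, and all its insertions except possibly the last are followed by its release.
So the sum of $|S\cap N_G(B)|$ over all released sets $S$ is at least $\sum_tb_t(N_G(B))-2n$.
We apply Lemmas~\ref{lem:frequent}, \ref{lem:hit}, and~\ref{lem:interior}, and then~\eqref{eq:phases}:
\begin{align*}
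\vote(B)&\ge\sum_tb_t(B)+\sum_tb_t(N_G(B))-2n-2\eta k\rho\\
&\ge\frac Tc-k(s\log n+2\Phi)-2n-2\eta k\rho\\
&\ge\frac Tc-(ks\log n+2k+2n)-\frac{(4+2\eta)rkT}{s}.
\end{align*}
The second term is at most $5ksn=T/(4c)$, and the third is at most $6\eta rkT/s=T/(4c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Choose an integer $\alpha=2^{\Oh(\eta)}$, depending only on $\eta$, such that $\alpha\ge7c\eta r$ and $\alpha k\ge\max(k+\beta s,\,rs)$.
By Lemma~\ref{lem:exits}, the early exits give outcomes (i) and (ii).

Otherwise let $v_1,\dots,v_m$ be the returned order.
Put $y_j=\vote(v_j)$, $y_{m+1}=0$, and $Y_j=\{v_1,\dots,v_j\}$.
Let $B$ be an $\eta$-backdoor of size at most $k$.
By Lemma~\ref{lem:votes}, we have $y_1>0$ and the share of $B$ in all votes is at least $1/(1+6c\eta r)\ge1/\alpha$.
Therefore
\[
\sum_{j=1}^m(y_j-y_{j+1})\Big(|B\cap Y_j|-\frac j\alpha\Big)=\vote(B)-\frac{\vote(\var(\phi))}{\alpha}\ge0.
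\]
The coefficients $y_j-y_{j+1}$ are non-negative and not all zero, so $|B\cap Y_j|\ge j/\alpha$ for some $j$.
This is outcome (iii).

There are $T=2^{\Oh(\eta)}k^2n$ steps.
Each involves one treewidth test, one call to Theorem~\ref{thm:family}, and at most $n$ insertions.
Falsifiability is closed under taking subsets and can be tested in polynomial time, so backtracking performs instruction 4(b) in time $L\cdot n^{\Oh(1)}$.
All counters and weights are rationals with $(Tn)^{\Oh(1)}$ bits.
The claimed running time follows.
\end{proof}

\section{Applications}

\subsection{The counting algorithm}

We first explain how to use outcome (ii).

\begin{lemma}\label{lem:ie}
Given $\phi$ and a pair $(Z,D)$ as in Theorem~\ref{thm:order}(ii), one can compute $\#\phi$ in time $2^{\Oh(\alpha k)}\cdot n^{\Oh(\eta)}$.
\end{lemma}
\begin{proof}
For a falsifiable set $S\sub Z$, let $\sigma_S$ be the unique assignment to the variables occurring in $S$ that falsifies $S$.
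The number of assignments that satisfy $\phi-Z$ and falsify $S$ equals $\#(\phi-Z)[\sigma_S]$.
For any other $S\sub Z$ there is no such assignment.
By inclusion--exclusion,
\[
\#\phi=\sum_{S\sub Z\text{ falsifiable}}(-1)^{|S|}\cdot\#(\phi-Z)[\sigma_S].
\]
Compute a tree decomposition of $\inc(\phi)-(Z\cup D)$ of width at most $r$, and add $D\sm Z$ to every bag.
This is a decomposition of $\inc(\phi-Z)$ of width at most $r+\alpha k$, and it restricts to each formula in the sum.
We list the at most $2^{\alpha k}$ terms by backtracking and evaluate them with Theorem~\ref{thm:dp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We describe a recursive algorithm that, on input $(\phi,k)$, returns $\#\phi$ or fails.
If $k=0$, it applies Theorem~\ref{thm:dp} when $\tw(\inc(\phi))\le\eta$ and fails otherwise.
If $k\ge1$, it calls Theorem~\ref{thm:order}.
It fails in case (i) and applies Lemma~\ref{lem:ie} in case (ii).

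In case (iii), let $Y_j$ be the set of the first $j$ variables.
For each $j$ with $1\le j\le\min(\alpha k,|\var(\phi)|)$ and each assignment $\sigma$ to $Y_j$, we recurse on $(\phi[\sigma],\,k-\lceil j/\alpha\rceil)$.
If all $2^j$ calls succeed for some $j$, we return the sum of their results.
Otherwise we fail.

By induction, a returned number is always equal to $\#\phi$.
Suppose now that $\phi$ has an $\eta$-backdoor $B$ of size at most $k$.
We show by induction on $k$ that the algorithm succeeds; only case (iii) needs an argument.
There is $j\ge1$ with $|B\cap Y_j|\ge\lceil j/\alpha\rceil$, and in particular $j\le\alpha k$.
By Observation~\ref{obs:basic}(c), the set $B\sm Y_j$ is an $\eta$-backdoor of $\phi[\sigma]$ for every assignment $\sigma$ to $Y_j$.
Its size is at most $k-\lceil j/\alpha\rceil$, so all calls for this $j$ succeed.

The maximal number $M(k)$ of calls satisfies $M(0)=1$ and
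\[
M(k)\le1+\sum_{i=1}^k2^{\alpha i+1}M(k-i).
\]
Put $\gamma=2^{\alpha+3}$.
For $k\ge1$, induction gives $M(k)\le1+2\gamma^k\sum_{i\ge1}8^{-i}\le\gamma^k$.
Each call takes time $2^{\Oh(\alpha k)}\cdot n^{\Oh(\eta)}$ outside its recursive calls, so the total time has the same form.
\end{proof}

\subsection{Finding backdoors to acyclic formulas}

We turn to the case $\eta=1$ of Theorem~\ref{thm:detect}.
Following~\cite{GS12}, we say that a variable {\em kills} a cycle of $G=\inc(\phi)$ if it lies on the cycle or occurs with opposite signs in two clauses of the cycle.
A killed cycle is destroyed by both values of the variable.
If no variable of $B$ kills a cycle, then some assignment to $B$ leaves it intact.
So $B$ is a $1$-backdoor if and only if every cycle is killed by a variable of $B$.

Branching on a variable creates two formulas, for which we need a common backdoor.
To coordinate the branches, we compute a description of all small backdoors.
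A family $\tcal$ of sets of variables is a {\em $k$-test} for $\phi$ if the following holds for all $B,B'\sub\var(\phi)$ of size at most $k$:
\begin{equation}\label{eq:test}
\text{if $B$ is a $1$-backdoor and $B,B'$ meet the same members of $\tcal$, then $B'$ is a $1$-backdoor.}
\end{equation}
In this section, {\em bounded} means bounded by a computable function of $k$.

\begin{lemma}\label{lem:test}
Given $\phi$ and $k\ge1$, one can compute in FPT time a set $F\sub V(G)$ and a family $\tcal_0$, both of bounded cardinality, such that $\tcal_0$ satisfies~\eqref{eq:test} whenever $B$ and $B'$ are disjoint from $F$.
\end{lemma}
\begin{proof}
Call a set {\em unavoidable} if it meets every $1$-backdoor of size at most $k$.
If we find an unavoidable set of bounded size, we output it with $\tcal_0=\emptyset$.
\begin{enumerate}
\item Apply Theorem~\ref{thm:order} with $\eta=1$.
In case (i) the empty set is unavoidable, and in case (iii) so is the set of the first $\alpha k$ variables.
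In case (ii) put $F_0=Z\cup D$.
A single clause is falsifiable, so $|Z|\le2^{\alpha k}$ and $F_0$ has bounded size.
The graph $J=G-F_0$ has treewidth at most $r$.

\item Let $q=2rk+1$.
By the Erd\H{o}s--P\'osa theorem~\cite{EP}, the graph $J$ has $q$ disjoint cycles or a feedback vertex set of size $\Oh(q\log q)$.
We find one of these by dynamic programming on a tree decomposition.

Suppose that we obtain the cycles.
Call a variable of $J$ {\em popular} if it has neighbors on at least $2r$ of the cycles that do not contain it.
Let $Y$ be the set of popular variables lying on one fixed cycle, or the set of those lying on none.
Contracting the cycles disjoint from $Y$ gives a minor of $J$ with at most $|Y|+q$ vertices and at least $2r|Y|$ edges, so $|Y|\le q$.
Thus there are at most $q(q+1)$ popular variables.
Any other variable of $J$ kills at most $2r$ of the $q$ cycles.
Hence $F_0$ together with the popular variables is unavoidable.

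Otherwise we extend $F_0$ to a feedback vertex set $F_1$ of $G$ of bounded size.

\item Root every tree of the forest $G-F_1$.
A {\em handle} is a path in this forest with two distinct ends that have a common neighbor in $F_1$.
Its {\em top} is its vertex closest to the root.
By repeatedly selecting the deepest top of a handle not yet hit, we find either $k+1$ disjoint handles or a set $W$ of at most $k$ vertices of the forest meeting all handles.

A handle forms a cycle with a single vertex of $F_1$.
A variable outside $F_1$ that kills this cycle lies on the handle or has a neighbor on it.
So it is the top, it is the parent of the top, or its parent lies on the handle.
Among disjoint handles, a variable can play the last role only once.
Hence, given $k+1$ disjoint handles, $F_1$ together with their tops and the parents of the tops is unavoidable.

Otherwise put $F=F_1\cup W$.
Each component of $G-F$ is a tree with at most one edge to each vertex of $F$.
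For $F_1$ this holds because no handle is left, and for $W$ because $G-F_1$ is a forest.

\item Let $K$ be the maximal subgraph of $G$ with minimum degree at least two.
It contains every cycle and every variable that kills a cycle.
Each vertex $v$ of $K-F$ has degree at most $|F|$ in $K$.
Indeed, starting along any edge of $K$ at $v$ and never turning back, we eventually leave the tree of $G-F$ containing $v$, and different starting edges lead to different edges into $F$.

Put $\ell=k|F|(|F|+1)$, and for $F'\sub F$ let $K_{F'}=K-(F\sm F')$.
We include the following sets in $\tcal_0$.
\begin{enumerate}
\item For every two clauses in $F$, the set of variables occurring in them with opposite signs.
\item For every $F'\sub F$ such that $K_{F'}$ can be made acyclic by deleting at most $\ell$ edges, and for every cycle of $K_{F'}$, the set of variables killing this cycle.
\end{enumerate}
The cycle space of each graph in (b) has dimension at most $\ell$.
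So $\tcal_0$ has bounded cardinality and can be listed in FPT time.
\end{enumerate}

It remains to verify~\eqref{eq:test} for this family.
Let $B,B'$ be as in~\eqref{eq:test} and disjoint from $F$.
Take a cycle $O$ of $G$ and put $F'=F\cap V(O)$.
If a variable of $B$ occurs with opposite signs in two clauses of $F'$, then by (a) so does a variable of $B'$, and it kills $O$.
Otherwise, since $B$ kills all cycles, every cycle of $K_{F'}$ contains a variable $v\in B\cap V(K)$ or a clause in $N_K(v)\sm F$ for such a variable $v$.
These are at most $k(|F|+1)$ vertices, each of degree at most $|F|$ in $K$.
Deleting their at most $\ell$ edges makes $K_{F'}$ acyclic, so the set of variables killing $O$ was included in (b).
It meets $B$, and therefore it meets $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect} for $\eta=1$]
We compute a $k$-test of bounded cardinality by recursion on $k$.
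For $k=0$ the empty family suffices.
For $k\ge1$, take $F$ and $\tcal_0$ from Lemma~\ref{lem:test}.
For each variable $v\in F$, add to $\tcal_0$ the set $\{v\}$ and the members of $(k-1)$-tests for $\phi[v=0]$ and $\phi[v=1]$.
Call the result $\tcal$.

If $B$ and $B'$ meet the same members of $\tcal$, then $B\cap F=B'\cap F$.
If this set is empty, Lemma~\ref{lem:test} applies.
Otherwise let $v$ be an element of it.
A set containing $v$ is a $1$-backdoor of $\phi$ exactly when its remaining elements form a $1$-backdoor of both $\phi[v=0]$ and $\phi[v=1]$.
So~\eqref{eq:test} follows from the two $(k-1)$-tests.

Finally, group the variables according to the members of $\tcal$ that contain them, and pick a representative of each group.
Replacing each variable of a $1$-backdoor of size at most $k$ with its representative gives a $1$-backdoor again.
There is a bounded number of representatives, so we can try all sets of at most $k$ of them, checking each in time $2^k\cdot n^{\Oh(1)}$.
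\end{proof}

\section{Hardness of finding a backdoor}

Fix $\eta\ge2$.
A few variables can switch between several graphs on a common vertex set, and then the rest of a backdoor must be a modulator of all of them.
For $\eta=1$ such simultaneous deletion is FPT~\cite{ALMS}.
We show that treewidth two already allows one to compare two deleted vertices.

We reduce from {\sc Grid Tiling}.
The input consists of integers $\kappa,m$ and a non-empty set $S_z\sub[m]\times[m]$ for each cell $z\in[\kappa]\times[\kappa]$.
We must choose one pair from each $S_z$ so that the choices in vertically adjacent cells agree in the first coordinate and those in horizontally adjacent cells agree in the second.
The problem is W[1]-hard parameterized by $\kappa$~\cite[\S14.4]{book}.

\begin{lemma}\label{lem:layers}
Given an instance of {\sc Grid Tiling}, one can construct in polynomial time graphs $G_1,\dots,G_6$ such that the instance is solvable if and only if there is a set $X$ of at most $\kappa^2$ vertices with $\tw(G_i-X)\le\eta$ for all $i$.
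\end{lemma}
\begin{proof}
For each cell $z$ create a set $V_z$ with one vertex for each element of $S_z$.
All other vertices are private to the gadget that introduces them.
Every gadget is obtained from $K_{\eta+2}$ by replacing one edge $uu'$ with a graph of treewidth at most two, in one of the following ways.
\begin{itemize}
\item In the {\em choice gadget} of a cell $z$, we use a path from $u$ to $u'$ whose inner vertices are $V_z$.
\item In the {\em comparison gadget} of adjacent cells $z,z'$, we take vertices $u=u_0,u_1,\dots,u_m=u'$ and join each $u_{j-1}$ to $u_j$ by two paths.
The inner vertices of the first path are one private vertex and those vertices of $V_z$ whose compared coordinate equals $j$.
The second path is defined in the same way for $V_{z'}$.
\end{itemize}
Suppose that we delete some non-private vertices from a gadget.
If the replacement still connects $u$ to $u'$, a $K_{\eta+2}$ minor remains and the treewidth exceeds $\eta$.
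Otherwise every block is a subgraph of $K_{\eta+2}$ minus an edge or has treewidth at most two, so the treewidth is at most $\eta$.
Thus deleting any vertex of $V_z$ repairs the choice gadget of $z$.
Deleting one vertex of $V_z$ and one of $V_{z'}$ repairs their comparison gadget exactly when the compared coordinates agree.

Let each of $G_1,G_2$ be a disjoint union of choice gadgets, one per cell.
Partition the pairs of adjacent cells into four matchings, and let $G_3,\dots,G_6$ be the disjoint unions of the corresponding comparison gadgets.
A solution to the instance gives a suitable set $X$.

Conversely, each of $G_1,G_2$ consists of $\kappa^2$ disjoint gadgets of treewidth above $\eta$.
So $X$ has exactly one vertex in each of these gadgets, and $X\sub V(G_1)\cap V(G_2)=\bigcup_zV_z$.
Hence $X$ selects one pair per cell, and the comparison gadgets show that this is a solution.
\end{proof}

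\begin{proof}[Proof of Theorem~\ref{thm:detect} for $\eta\ge2$]
Put $k=\kappa^2+3$.
We use a variable for each vertex of $G_1\cup\dots\cup G_6$ and three {\em selector} variables.
Fix distinct assignments $\tau_1,\dots,\tau_6$ to the selectors.
For each edge $uv$ of $G_i$, create a clause with the literals $u$, $v$, and the three selector literals that are false under $\tau_i$.
Next, for each selector $y$, take $k+1$ copies of $K_{\eta+2}$ on new variables and create the clause $u\lor v$ for each of their edges $uv$.
In each copy add the literal $y$ to one clause and $\neg y$ to another.
Every clause has length at most five.

Let $X$ be as in Lemma~\ref{lem:layers}, and assign arbitrary values to $X$ and to the selectors.
Each copy of $K_{\eta+2}$ loses a clause, and the clauses of all but at most one graph $G_i$ are satisfied.
The remaining incidence graph arises from subgraphs of $G_i-X$ and of copies of $K_{\eta+2}$ minus an edge, by subdividing edges and adding vertices of degree at most one.
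Its treewidth is at most $\eta$, so we have an $\eta$-backdoor of size at most $k$.

Conversely, let $B$ be an $\eta$-backdoor of size at most $k$.
If a selector is missing from $B$, then the clauses of one of its $k+1$ copies contain no variable of $B$, and a subdivision of $K_{\eta+2}$ survives.
So $B$ contains all three selectors, and its remainder $X$ has size at most $\kappa^2$.
Extend $\tau_i$ by setting all variables of $X$ to false.
The resulting incidence graph contains a subdivision of $G_i-X$, and hence $\tw(G_i-X)\le\eta$ for every $i$.
\end{proof}

\section{Conclusion}

A small strong backdoor to bounded treewidth suffices to count satisfying assignments in single-exponential time, whatever the clause length, even though for $\eta\ge2$ finding a smallest one is W[1]-hard.
Two aspects of the running time invite improvement.
The factor $n^{\Oh(\eta)}$ is inherited from Theorem~\ref{thm:family}; can the degree be made independent of $\eta$?
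The base of our exponential is double-exponential in $\eta$, whereas a known backdoor can be evaluated with $2^k$ calls.
Can the base be an absolute constant?

Theorem~\ref{thm:detect} does not exclude good approximations.
Is there an FPT algorithm that finds an $\eta$-backdoor of size polynomial in $k$, rather than $2^k$~\cite{GS13}?
Finally, our argument uses the fact that a single set of $k$ variables works for all assignments.
It would be interesting to obtain a single-exponential bound in terms of backdoor depth~\cite{DOS}, where the variables may be chosen adaptively.

\end{document}
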